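\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bbS}{\mathbb S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\im}{\operatorname{Im}}

\title{A short proof of the tropical formula for Welschinger invariants of non-standard real toric Del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shustin expressed the Welschinger invariants of the quadric ellipsoid and of its three toric Del Pezzo blow-ups as sums over lattice paths and weighted trees. We give a short proof based on explicit parameterizations of rational curves, in which the implicit function theorem takes the place of patchworking. One argument covers the four surfaces and any number of imaginary points. For the ellipsoid blown up at two conjugate points, it also corrects a power of $2$ in the formula with imaginary points.
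\end{abstract}

\section*{Introduction}

The involution $(x,y)\mapsto(\overline y,\overline x)$ turns $\PP^1\times\PP^1$ into a real surface $\bbS^2$ whose real part is a sphere. Blowing up one real point, two real points, or two conjugate points gives the toric Del Pezzo surfaces $\bbS^2_{1,0}$, $\bbS^2_{2,0}$, $\bbS^2_{0,2}$. Shustin \cite{Sh} found tropical formulas for the Welschinger invariants of these four surfaces. For totally real configurations they imply that the invariants are positive, and they determine their logarithmic growth \cite{IKS1}.

The obstacle is that all real points tropicalize to one line, whereas the usual correspondence theorems \cite{Mi,ShP,ShW} need tropically generic points. In \cite{Sh} the limits of embedded curves are classified by a system of inequalities, with a separate analysis for $\bbS^2_{0,2}$. The curves are then recovered by the patchworking theory of \cite{ShP,ShW}. Later methods of computing Welschinger invariants use symplectic field theory \cite{We2}, degenerations \cite{IKS2,Br}, or WDVV-type relations \cite{CZ}. They lead to different formulas, and we know of no second proof of those in \cite{Sh}.

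Here we give a direct proof. Theorems \ref{t1} and \ref{t2} below are Theorems 1.1 and 1.2 of \cite{Sh}. Both follow by collecting terms in Theorem \ref{t3}, which holds for all four surfaces and all configurations. For $\bbS^2_{0,2}$, Theorem \ref{t3} is a corrected form of \cite[Theorem 1.3]{Sh}. That statement fails as printed; see Remark \ref{r2}.

\medskip\noindent{\bf Welschinger invariants.}
Let $\Sigma$ be one of the four surfaces and $\cL$ a real ample line bundle. Write
$$n=-c_1(\cL)K_\Sigma-1=r'+2r'',\qquad r',r''\ge0 .$$
The rational curves in $|\cL|$ through $r'$ generic real points and $r''$ generic conjugate pairs are nodal and finite in number. Count the real ones with the sign $(-1)^s$, where $s$ is the number of solitary nodes, that is, of real nodes with two conjugate branches. The sum $W_{r''}(\Sigma,\cL)$ is independent of the points \cite{We}. We use these facts, the compactness of $\overline M_{0,N}$ \cite{Kn}, and the usual local coordinates on $\overline M_{0,N}$. No correspondence or patchworking theorem is assumed.

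\medskip\noindent{\bf The method.}
There are four lemmas. Near the boundary of $\overline M_{0,N}$ the evaluation map is a monomial map times a holomorphic one, so each solution of the leading-order equations gives exactly one curve (Lemma \ref{lift}). Transversality is automatic, because the \emph{coefficients} of the points are generic even though their valuations are not. One dimension count orients the tropical curve and leaves three kinds of vertices (Lemma \ref{shape}). The leading-order equations are solved by extracting roots (Lemma \ref{count}). Finally, the solitary nodes are found on the set $|x|=|y|$ (Lemma \ref{sign}).

\medskip\noindent{\bf Sources of the ideas.}
The position of the points is Shustin's, and Lemma \ref{count} parallels \cite[Section 3.2]{Sh}. Lemma \ref{lift} is an analytic variant of Tyomkin's argument \cite{Ty}, which uses coordinates of the same kind and allows vertices of any valency; see also Speyer \cite{Sp}. Blomme \cite{Bl} lifts real first-order solutions in a similar way for the standard real structure. Our gluing constants are an elementary form of the log structures of Nishinou and Siebert \cite{NS}. Orienting a tropical curve away from its marked points goes back to Mikhalkin \cite{Mi}, and floors and elevators are due to Brugall\'e and Mikhalkin \cite{BM}. The curve $(\zeta+\zeta^{-1},\zeta^w)$ in Lemma \ref{sign} is the deformation pattern of \cite{ShP} in parametric form. The cancellation for even weights is known from \cite{Mi,ShP}, and has a log-geometric proof by Arg\"uz and Bousseau \cite{AB}.

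\section{The tropical formulas}

\subsection{Lattice polygons}

Let $\Delta$ be the part of the square $0\le i,j\le d$ given by
$$d_2\le i+j\le 2d-d_1\quad(0\le d_1,d_2<d),\qquad\text{or by}\qquad |i-j|\le d-d_1\quad(0<d_1<d).$$
It defines a toric surface $\Sigma$ with an ample bundle $\cL_\Delta$. The real structure extends the involution $(x,y)\mapsto(\overline y,\overline x)$ of $T=(\C^*)^2$. The first family gives $\bbS^2$, $\bbS^2_{1,0}$, $\bbS^2_{2,0}$, and the second gives $\bbS^2_{0,2}$. The lattice perimeter of $\Delta$ is $n+1$.

Let $\cB$ be the diagonal of $\R^2$. The sides of $\Delta$ which lie above $\cB$ and are not orthogonal to it form a path $(\partial\Delta)_+$. It consists of $m$ \emph{steps}, each equal to $(0,1)$, $(1,1)$ or $(1,0)$.

\subsection{Totally real configurations}

An {\bf admissible path} $\gamma$ is obtained by reordering the steps of $(\partial\Delta)_+$, with the endpoints fixed, so that all intermediate vertices lie strictly above $\cB$. Let $\sigma_k$ be the value of $j-i$ at its $k$-th vertex, $0\le k\le m$.

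A {\bf $\gamma$-admissible graph} $G$ is given by a multiset of intervals $I=[\alpha,\beta]\subset[0,m]$ with integer endpoints $\alpha\le\beta$ and positive integer weights $w(I)$, subject to two conditions.
\begin{enumerate}
\item[(G1)] The intervals containing $k$ have total weight $\sigma_k$, for $k=0,\dots,m$. Those containing $0$ or $m$ have weight $1$.
\item[(G2)] Take the disjoint union of the intervals and of vertices $\varphi_1,\dots,\varphi_m$. Join the left end of $[\alpha,\beta]$ to $\varphi_\alpha$ if $\alpha>0$, and its right end to $\varphi_{\beta+1}$ if $\beta<m$. The resulting graph $G$ is a tree.
\end{enumerate}
These conditions force the number of intervals to be $n-m$.

A {\bf marking} $s$ selects an integer in each interval, up to permutations of equal weighted intervals. Put
$$N(s)=\prod_k n_k!\Big/\prod_{k,\alpha,\beta,w}n_{k,\alpha,\beta,w}!\ ,$$
where $n_k$ intervals are marked at $k$, and $n_{k,\alpha,\beta,w}$ of them equal $[\alpha,\beta]$ with weight $w$. Let $v$ be the sum of the valencies of the vertices $\varphi_k$ with $\sigma_k=\sigma_{k-1}$.

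\begin{theorem}\label{t1}
For each of the four surfaces,
$$W_0(\Sigma,\cL_\Delta)=\sum 2^vN(s),$$
summed over the admissible paths $\gamma$, the $\gamma$-admissible graphs with all weights odd, and their markings $s$.
\end{theorem}

\begin{corollary}
$W_0(\Sigma,\cL_\Delta)>0$. Hence any $n$ generic real points lie on a real rational curve in $|\cL_\Delta|$.
\end{corollary}

\begin{proof}
Take $\gamma=(\partial\Delta)_+$ and all weights equal to $1$. Let $\varphi$ be the vertex of the first step $(1,0)$. Join $\varphi$ by an interval to the vertex of every other step $(0,1)$ or $(1,0)$. Attach to $\varphi$ also $\sigma_0$ intervals containing $0$ and $\sigma_m$ intervals containing $m$. Finally, subdivide the connection between $\varphi_1$ and $\varphi$ by the vertices of the steps $(1,1)$. This graph is admissible.
\end{proof}

\subsection{Configurations with imaginary points}

\subsubsection{The surfaces $\bbS^2$, $\bbS^2_{1,0}$, $\bbS^2_{2,0}$}

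Choose a splitting into non-negative integers
$$r'=r'_1+r'_2,\qquad r''=r''_1+r''_{2,1}+r''_{2,2},$$
and put $k_0=r''_{2,1}+r''_{2,2}$, $\widetilde m=k_0+r'_2$. Cut an admissible path into $\widetilde m$ pieces. Among the first $k_0$ pieces, $r''_{2,2}$ must consist of two steps without a left turn. All other pieces are single steps. The numbers $\sigma_k$ now refer to the endpoints of the pieces. The $k$-th piece gives one vertex $\varphi_k$ or two vertices $\varphi_{k,1},\varphi_{k,2}$, according to its length.

The graph $G$ is built from weighted intervals in $[0,\widetilde m]$. There are $r'_1$ \emph{real} intervals, $r''_{2,1}$ \emph{free} intervals, and $r''_1$ pairs of equal weighted intervals called \emph{twins}. We require (G1) and (G2), with $\widetilde m$ in place of $m$, and the following.
\begin{enumerate}
\item[(G3)] Only twins are attached at a two-step piece: the first twin to $\varphi_{k,1}$, the second to $\varphi_{k,2}$.
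\item[(G4)] The vertices $\varphi_k$ with $k\le k_0$ can be matched bijectively with free intervals attached to them.
\end{enumerate}
Choose a marking $s'$ of the real intervals with values $\ge k_0$, and a marking $s''$ of the twin pairs, one value for each pair, with values $\le k_0$. Let $b$ be the sum of the valencies of the $\varphi_{k,1}$, and $c$ the number of two-step pieces which are not straight.

\begin{theorem}\label{t2}
For $\Sigma=\bbS^2$, $\bbS^2_{1,0}$, $\bbS^2_{2,0}$,
$$W_{r''}(\Sigma,\cL_\Delta)=\sum(-1)^{r''_{2,2}}\,2^{b+c}\,N(s')N(s'')\prod_{\text{\rm free intervals}}w\prod_{\text{\rm twin pairs}}w^2,$$
summed over all the above choices in which the real and free intervals have odd weights.
\end{theorem}

\begin{remark}
We have repaired some misprinted indices in the definitions of \cite{Sh}. We have also written $s''\le k_0\le s'$ where only $s''\le s'$ is printed; this expresses the ordering of the points used there. The exponent of $-1$ in \cite{Sh} has one summand for each two-step piece. That summand is $\pm1$ plus the total weight of the twins attached to the piece from the left. It is odd, so the signs agree.
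\end{remark}

\subsubsection{All four surfaces}

Take $n$ \emph{marks}: $r''$ conjugate pairs, of heights $1,\dots,r''$, and $r'$ real marks, of heights $r''+1,\dots,r''+r'$. To a mark of height $k$ assign the point $(k,k)\in\cB$. These points form the configuration $\bx$.

A {\bf marked tree} $\Gamma$ is a tree with $n+1$ unbounded edges, called \emph{ends}, and with the marks placed at vertices. At each vertex the edges and marks number at least three. The ends have as \emph{directions} the primitive outer normals to the $n+1$ lattice segments of $\partial\Delta$. The directions of the other edges are determined by balancing: the directions pointing away from any vertex sum to zero. There are finitely many marked trees.

We say that $\Gamma$ \emph{passes through $\bx$} if there are points $h(V)\in\R^2$ and lengths $\ell_e>0$ such that each mark lies at its assigned point, and $h(V')-h(V)=\ell_e\delta_e$ for every edge $e$ with direction $\delta_e$ from $V$ to $V'$. Then $h$ extends to a piecewise linear map $\Gamma\to\R^2$. An edge of direction $\pm(w,w)$, $w>0$, is called \emph{diagonal of weight $w$}. Put $\rho(\delta_1,\delta_2)=\delta_1-\delta_2$.

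A {\bf diagram} is a marked tree through $\bx$ with two further properties. First, it has an involution which conjugates the marks and reflects the directions in $\cB$. Second, its edges can be oriented, the ends outwards, so that each vertex is of one of three kinds.
\begin{itemize}
\item A \emph{bead} has one mark and two edges, both diagonal and outgoing.
\item A \emph{floor} has exactly two non-diagonal edges, both outgoing, and any number of incoming diagonal edges. It has either one mark and no other outgoing edge, or two marks and one outgoing diagonal edge. On the non-diagonal edges $\rho=\pm\varepsilon$, where $\varepsilon\in\{1,2\}$ is the \emph{width} of the floor.
\item A \emph{fork} has no mark and three edges. Two come in from floors of width $1$, and the third is an end of direction $\pm(1,-1)$.
\end{itemize}
The map $h$, the involution and the orientation are unique, and a diagram has no automorphisms. Vertices and edges fixed by the involution are called \emph{real}. Floors with two marks are real. Forks lie off $\cB$, so they occur in conjugate pairs.

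An \emph{elevator} is either the union of the two edges of a bead, or the outgoing diagonal edge of a floor. In the second case it is called \emph{free}, and it is real. Put
\begin{equation}\label{mu}
\mu(\Gamma)=2^{v}\prod_{\text{free elevators}}w\prod_{\substack{\text{conjugate pairs}\\ \text{of elevators}}}w^2\prod_{\substack{\text{conjugate pairs}\\ \text{of forks}}}|\det(\delta,\delta')|.
\end{equation}
Here $\delta,\delta'$ are the incoming directions at a fork, and $v$ is the number of edges entering floors of width $2$, a conjugate pair of edges being counted once. Let $a(\Gamma)$ be the number of conjugate pairs of non-real floors of width $1$.

\begin{theorem}\label{t3}
For each of the four surfaces and all $r',r''\ge0$ with $r'+2r''=n$,
$$W_{r''}(\Sigma,\cL_\Delta)=\sum(-1)^{a(\Gamma)}\mu(\Gamma),$$
summed over the diagrams whose real elevators all have odd weight.
\end{theorem}

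\noindent{\it Example.} Take $\bbS^2_{0,2}$ with $d=2$, $d_1=1$, $r''=1$. There are three diagrams, each with a bead at $(3,3)$ and a floor at $(4,4)$. The first has a floor with two marks at $(1,1)$ and a floor of width $2$ at $(2,2)$. It contributes $4$. The other two have a horizontal and a vertical floor at $(1,1)$, joined to a real floor at $(2,2)$ through forks at $(2,1)$ and $(1,2)$. They differ by the exchange of the two imaginary marks, and each contributes $-1$. So $W_1=2$, the value obtained in \cite{Sh} from the Euler characteristic of a pencil.

\begin{remark}\label{r2}
In \cite[Theorem 1.3]{Sh} the tropical curves are encoded by lattice paths, graphs and dual subdivisions of $\Delta$; we sum over the curves themselves. The sign, the elevator weights and the areas there agree with ours. The factorials count orderings of beads, as in Section \ref{encode}. The factor $2^{b+c}$, however, has to be replaced by $2^v$ times the number of diagrams obtained from the given one by exchanging conjugate marks. In the example, the printed formula gives the first diagram the weight $1$, although the accompanying figure in \cite{Sh} shows the correct value $4$. The remaining terms are even, so the printed sum is odd and cannot equal $2$.
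\end{remark}

\section{Tropical limits of parameterized rational curves}

\subsection{Preliminaries}

Put $u=x/y$. For a vector $\delta$ write $z^\delta=(z^{\delta_1},z^{\delta_2})\in T$.

A \emph{parameterized curve} is an algebraic map $f$ from a punctured $\PP^1$ to $T$, with some marked points, taken up to reparameterization. A puncture has \emph{direction} $\delta$ and \emph{leading coefficient} $\lambda\in T$ in a local coordinate $z$ if $f\sim\lambda z^{-\delta}$. The directions sum to zero, and the punctures with their directions determine $f$ up to a factor in $T$. So the curves with $l$ punctures of given directions and $k$ marks depend on $l+k-1$ parameters.

Assign to the marks a conjugation-invariant configuration $\bxi=(\xi_1,\dots,\xi_n)\in T^n$ whose $2n$ coordinates are algebraically independent over $\Q$. This is possible: the coordinates form $n$ conjugate pairs, and we take their real and imaginary parts independent. Transcendence degree and generic smoothness give the following.
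\begin{enumerate}
\item[$(*)$] Let $X\to T^k$ be a morphism over $\Q$, with $X$ smooth and irreducible, which sends a point $P$ to $k$ of the points $\xi_j$. Then $\dim X\ge2k$. If equality holds, the morphism is \'etale at $P$, and $P$ is algebraic over the field generated by the coordinates of these $k$ points.
\end{enumerate}

For small rational $t>0$ we count curves through the generic real configuration
$$\bp(t)=t^{-\bx}\bxi .$$
By $(*)$, a rational curve in $|\cL_\Delta|$ through $\bp(t)$ has at least $n+1$ punctures. Its intersection number with the toric boundary is $n+1$, so the directions of the punctures are those of the ends of a marked tree. The same count shows that a parameterized curve with these directions through $\bp(t)$ is birational onto its image, and that the image is smooth at $\bp(t)$. We may therefore count such parameterized curves.

\subsection{Limit curves and their lifting}

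A {\bf limit curve} of type $\Gamma$ consists of the following data. For each vertex $V$ there is a parameterized curve $(C_V,f_V)$, carrying the marks of $V$ and one puncture for each edge at $V$, with the direction of that edge away from $V$. For each bounded edge $e$ from $V$ to $V'$ there is a \emph{gluing constant} $q_e\in\C^*$ such that
\begin{equation}\label{glue}
\lambda'=\lambda\,q_e^{-\delta_e},
\end{equation}
where $\lambda,\lambda'$ are the leading coefficients at the two punctures of $e$ in local coordinates $z,z'$. When the coordinates are rescaled, $q_e$ is rescaled like $zz'$.

A limit curve is freely determined by the positions of its punctures and marks, its gluing constants, and one factor in $T$. Hence, for any tree with $l$ ends and $k$ marks, the limit curves form a smooth irreducible variety over $\Q$, again of dimension $l+k-1$.

Let $\Gamma$ pass through $\bx$. We say that curves $f_t$ \emph{tend} to a limit curve as $t\to0$ if three conditions hold.
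\begin{enumerate}
\item[(L1)] Their domains tend to the nodal curve $\bigcup C_V$ in $\overline M_{0,2n+1}$. This identifies the domain $\PP^1$ with each $C_V$, up to automorphisms tending to the identity.
\item[(L2)] Under these identifications, $t^{h(V)}f_t\to f_V$ away from the punctures.
\item[(L3)] Projective coordinates $z,z'$ on $C_V,C_{V'}$, centred at the punctures of $e$, are related on $\PP^1$ by $(z-z_0)(z'-z'_0)=t^{\ell_e}(q_e+o(1))$ with $z_0,z'_0\to0$.
\end{enumerate}
A projective change of $z$ multiplies the right side in (L3) by its derivative at $z_0$. So the definition does not depend on the choices, and it is compatible with conjugation.

\begin{lemma}\label{lift}
There are finitely many limit curves through $\bxi$ whose tree passes through $\bx$. For each of them, the linear equations for $h$ and $\ell$ have a unique solution. Each is the limit of a unique family $f_t$ through $\bp(t)$, and for small $t$ every curve through $\bp(t)$ arises exactly once in this way. Real curves correspond to real limit curves.
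\end{lemma}

\begin{proof}
Number the ends. The correspondence will commute with renumbering, so the numbering can be forgotten afterwards.

\emph{Step 1: coordinates.} Let $\Gamma$ be any marked tree, rooted at the vertex of the first mark. On $C_V$ take the coordinate $z_V$ which is $\infty$ at the special point (puncture or mark) leading to the first mark, and is $0$ and $1$ at two other special points. Let $\pi$ denote the positions of the special points, $q$ the gluing constants, and $\lambda\in T$ the image of the first mark. Then $(\pi,\lambda,q)$ are coordinates on the $2n$-dimensional variety of limit curves.

For small $q$ the same data define a parameterized curve. Identify the lines $C_V$ by $z_V=\pi_e+q_ez_{V'}$, for each edge $e$ from $V$ to $V'$ leading away from the root, and put
$$f(z)=\lambda\prod_{\text{ends }E}(z-z_E)^{-\delta_E},$$
where $z$ is the coordinate at the root. Here $(\pi,q)$ are the usual local coordinates on $\overline M_{0,2n+1}$ along the stratum of $\Gamma$.

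Write $z-z_E$ in terms of $z_V$. It is the product of the $q_e$ over the edges common to the paths from the root to $V$ and to $E$, times a polynomial which for $q=0$ has no zeros outside the punctures of $C_V$. Therefore
$$f=\lambda\prod_{e\text{ between the root and }V}q_e^{-\delta_e}\cdot g_V(z_V,\pi,q),$$
where $g_V$ is holomorphic and $T$-valued near $q=0$, away from the punctures. Putting $q=0$ inside $g_V$ gives maps which satisfy \eqref{glue}, so these are the $f_V$. Thus the images of the marks under $f$ and under the limit curve are, respectively,
$$M(\lambda,q)\,g(\pi,q)\qquad\text{and}\qquad M(\lambda,q)\,g(\pi,0),$$
where $M$ is a homomorphism of tori and $g$ is holomorphic near $q=0$ with values in $T^n$. The linear equations for $h$ and $\ell$ read
\begin{equation}\label{trop}
M(t^{-h_0},t^\ell)=t^{-\bx},\qquad h_0=h(\text{root}).
\end{equation}

\emph{Step 2: lifting.} By $(*)$, the equation $M(\lambda,q)g(\pi,0)=\bxi$ has finitely many solutions, all non-degenerate. If it has one, then $\ker M$ is finite, so \eqref{trop} has at most one solution. Suppose that it has a solution with all $\ell_e>0$. Substituting $(t^{-h_0}\lambda,t^\ell q)$ for $(\lambda,q)$ turns the condition of passing through $\bp(t)$ into
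$$M(\lambda,q)\,g(\pi,t^\ell q)=\bxi .$$
By the implicit function theorem, each solution at $t=0$ extends uniquely to small $t$. Convergence of these rescaled coordinates is exactly (L1)--(L3). Different limits give different curves, and uniqueness gives the statement on reality.

\emph{Step 3: there are no other curves.} Take curves through $\bp(t_i)$ with $t_i\to0$. After passing to a subsequence, their domains converge to a stable curve with some tree $\Gamma$. So $\pi_i\to\pi$, $q_i\to0$, and
$$t_i^{\bx}M(\lambda_i,q_i)\to\bxi\,g(\pi,0)^{-1}.$$
Take logarithms of absolute values and divide by $\log t_i$. Since the image of a linear map is closed, \eqref{trop} has a real solution $(h_0,\ell)$. Hence
$$M(t_i^{h_0}\lambda_i,\,t_i^{-\ell}q_i)\to\bxi\,g(\pi,0)^{-1}.$$
The image of $M$ is closed, so the equation of Step 2 has a solution. Then $\ker M$ is finite and $M$ is proper. So a subsequence of $(t_i^{h_0}\lambda_i,t_i^{-\ell}q_i)$ converges in the torus, and $q_i\to0$ forces all $\ell_e>0$. The curves of this subsequence eventually belong to a family from Step 2.
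\end{proof}

\subsection{The shape of a real limit curve}

By \eqref{glue}, the function $u$ takes the same value at the two punctures of a bounded diagonal edge $e$. Denote this value by $u_e$, and use the same notation for diagonal ends.

\begin{lemma}\label{shape}
The tree of a real limit curve in Lemma \ref{lift} is a diagram.
\end{lemma}

\begin{proof}
\emph{Step 1: orientation.} Cut a bounded edge $e$. Suppose that one of the two parts has $k$ marks and $l$ ends other than $e$. The limit curves on this part depend on $l+k$ parameters, so $l\ge k$ by $(*)$. The two differences $l-k$ add up to $1$, so they are $0$ and $1$. Orient $e$ away from the part with $l=k$, and orient the ends outwards. Adding the differences over the branches at a vertex gives:
\begin{equation}\label{out}
\text{a vertex with $j$ marks has exactly $j+1$ outgoing edges.}
\end{equation}
A path joining two ends has a vertex with two outgoing edges, so it meets a mark.

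Let $K_e$ be the field generated by the coordinates of the points $\xi_j$ whose marks lie behind $e$. If $e$ is diagonal, then $u_e$ is algebraic over $K_e$, by the equality case of $(*)$.

\emph{Step 2: the part off $\cB$.} No edge has direction $0$, since its length would not be determined. Let $Y$ be a component of $\Gamma\setminus h^{-1}(\cB)$, say with $\rho\circ h>0$. Each edge entering $Y$ from $\cB$ has $\rho\ge1$. By balancing, the sum of these values equals the sum of $\rho$ over the ends going to infinity in $Y$. So there is such an end, and there is only one, because $Y$ has no marks. Every end has $|\rho|\le2$. Hence either $Y$ has no vertex, or it has one trivalent vertex, where two edges with $\rho=1$ merge into an end with $\rho=2$.

Every boundary point of $Y$ is a marked vertex. Indeed, by balancing it also borders a component on the other side of $\cB$, and the path joining the ends of the two components must meet a mark. By \eqref{out} at the vertex of $Y$, if there is one, the edges entering $Y$ are oriented away from $\cB$.

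\emph{Step 3: the vertices on $\cB$.} An unmarked vertex on $\cB$ would have only diagonal edges, by Step 2. It could then slide along $\cB$, contrary to the uniqueness of $h$. So every vertex $V$ on $\cB$ has one mark or two conjugate marks.

Suppose that all edges of $V$ are diagonal. Then $u\circ f_V$ is constant. Since the coordinates of $\bxi$ are independent, $V$ has only one mark, say the $j$-th. It has no incoming edge $e$, because $u(\xi_j)=u_e$ would be algebraic over $K_e$. By \eqref{out}, $V$ is a bead.

Otherwise $V$ has non-diagonal edges on both sides of $\cB$, all outgoing. If $V$ has one mark, \eqref{out} allows just one on each side. If it has two marks, it is real and has equally many on both sides, so again \eqref{out} allows just one on each side. Thus $V$ is a floor.
\end{proof}

\section{Proof of Theorems \ref{t1}, \ref{t2} and \ref{t3}}

\subsection{Encoding the diagrams}\label{encode}

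We first show that Theorem \ref{t3} implies the other two. In their setting there are no forks. For the first three surfaces there is no end of direction $\pm(1,-1)$. For $r''=0$ all floors are real, so a fork and its conjugate would form a cycle.

Each floor then has one end above $\cB$, and this end is the outer normal to a step of $(\partial\Delta)_+$. List these steps by increasing height of the floors. Two conjugate floors give a two-step piece, which we order so that it has no left turn. This produces a path $\gamma$ cut into pieces.

Record an elevator from the $\alpha$-th level of floors to the $(\beta+1)$-st as the interval $[\alpha,\beta]$. Take $\alpha=0$ if it is unbounded below, and $\beta$ maximal if it is unbounded above. Elevators with a real bead, free elevators and conjugate pairs of elevators give real intervals, free intervals and twins. Mark each interval with a bead by the number of levels of floors below the bead.

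Balancing and the condition on ends become (G1). The tree condition is (G2), and it forces $\gamma$ to be admissible. Condition (G4) describes the orientation of the free elevators; the matching is unique, since two matchings would give a cycle. The order of the heights gives $s''\le k_0\le s'$.

Conversely, such data determine the heights of all floors. The remaining heights can be distributed among the beads in $N(s)$, respectively $N(s')N(s'')$, ways. For $r''=0$ this determines the diagram, and $\mu(\Gamma)=2^v$. This gives Theorem \ref{t1}.

For $r''>0$ two kinds of choices remain. Wherever a twin pair meets a two-step piece, the elevator carrying the first mark of its pair can be attached to either of the two floors. At each piece which is not straight, either floor can be the horizontal one. These $2^{b+c}$ choices give different diagrams. Their underlying graphs are isomorphic, since changing an attachment amounts to exchanging two conjugate branches of the tree; in particular (G3) is no restriction. Here $v=0$ and $a(\Gamma)=r''_{2,2}$. This gives Theorem \ref{t2}.

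\subsection{Restoring the limit curves}

\begin{lemma}\label{count}
Let $\Gamma$ be a diagram. For a real limit curve of type $\Gamma$ through $\bxi$, the data other than the gluing constants of the real edges can be chosen in $\mu(\Gamma)$ ways. For each real bounded edge $e$, of weight $w$, it then remains to choose a real root of an equation $q_e^w=\kappa_e$ with $\kappa_e\in\R^*$.
\end{lemma}

\begin{proof}
At conjugate vertices and edges we make conjugate choices. We construct the curves at the marked vertices in the order given by the orientation. Along the way we check that each $u_e$ is algebraic over $K_e$ and transcendental over $\Q$. The edges entering a vertex have disjoint sets of marks behind them. So their values $u_e$, together with the values of $u$ at the marks of the vertex, are algebraically independent, and in particular distinct.

\emph{Beads.} The only curve is $z\mapsto\xi_jz^{(w,w)}$, with the mark at $z=1$. Both edges have $u_e=u(\xi_j)$.

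\emph{Floors.} On a floor of width $\varepsilon$ the function $u$ has one zero and one pole, both of order $\varepsilon$. So $u=z^\varepsilon$ in a suitable coordinate $z$. We make $z$ unique by fixing its value $z_1$ at the first mark of the floor. On a real floor the involution is $z\mapsto\pm1/\overline z$. The sign is $+$, because it fixes either a real mark or the puncture of the free elevator.

The puncture of an incoming edge $e$ is a root of $z^\varepsilon=u_e$. If $e$ is real, all these roots lie on the unit circle. So there are $\varepsilon$ choices for each real edge and for each conjugate pair of edges, which gives the factor $2^v$. If the floor has one mark, $f_V$ is now determined by its punctures and its value at $z_1$.

Suppose that the floor has two marks, at $z_1$ and $z_2=1/\overline z_1$, with prescribed images $\xi,\xi'$. The puncture $\zeta$ of the free elevator is an unknown point of the unit circle. We have $f_V=\lambda\,g(z)(z-\zeta)^{\pm(w,w)}$ with $g$ known. The first mark determines $\lambda$. At the second mark $u$ already has the right value, so one equation remains:
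\begin{equation}\label{free}
\left(\frac{z_1-\zeta}{z_2-\zeta}\right)^{\pm w}\frac{x(g(z_1))}{x(g(z_2))}=\frac{x(\xi)}{x(\xi')} .
\end{equation}
The right side has modulus $|u(\xi)|=|z_1|^\varepsilon$. For $|\zeta|=1$ the map $f_V$ is a constant multiple of a real map, for which $|x(z_2)|=|y(z_1)|$. So the left side also has modulus $|z_1|^\varepsilon$. As $\zeta$ runs over the unit circle, $(z_1-\zeta)/(z_2-\zeta)$ runs once over a circle centred at $0$. Hence \eqref{free} has exactly $w$ solutions with $|\zeta|=1$. They are algebraic over the field $K_e$ of the free elevator. The right side of \eqref{free} is transcendental over the field generated by the positions of the other special points, and therefore so is $\zeta$. Thus $\zeta$ differs from these points, and the induction continues with $u_e=\zeta^\varepsilon$.

\emph{Forks.} The curve at a fork has three punctures and is unique up to a factor in $T$. Eliminating this factor from the relations \eqref{glue} of the two incoming edges leaves $q^{\delta}(q')^{-\delta'}=\mathrm{const}$. This has $|\det(\delta,\delta')|$ solutions.

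\emph{Diagonal edges.} Since the values of $u$ agree, \eqref{glue} reduces to $q_e^w=\kappa_e$. For a real edge in real coordinates, $\kappa_e$ is real. A conjugate pair of bounded edges gives $w$ choices. A non-real elevator either has two bounded edges or has weight $1$, so a conjugate pair of elevators gives $w^2$ choices. We have now found all the factors of \eqref{mu}.
\end{proof}

\subsection{Computation of the signs}

Consider a bounded real elevator of a real limit curve. On its two floors, $\theta=-\sqrt{-1}\log(u/u_e)$ is a real local coordinate at the puncture. On its bead, if there is one, use the coordinates $z^{\pm1}$. Call the elevator \emph{positive} if the product of its one or two gluing constants in these coordinates is positive.

\begin{lemma}\label{sign}
Let real curves $f_t$ through $\bp(t)$ tend to a real limit curve. For small $t$, the solitary nodes of $f_t$ are the following:
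\begin{enumerate}
\item[\rm(i)] for each conjugate pair of non-real floors of width $\varepsilon$, a number of nodes congruent to $\varepsilon$ modulo $2$;
\item[\rm(ii)] for each positive bounded real elevator of weight $w$, exactly $w-1$ nodes.
\end{enumerate}
\end{lemma}

\begin{proof}
Solitary nodes correspond to pairs of distinct conjugate points of $\PP^1$ with the same image. At such points $u_t=u\circ f_t$ has modulus $1$.

\emph{Step 1: localization.} Remove small discs around the punctures of each floor. By (L1) and (L2), what remains is a region of $\PP^1$ on which $u_t\to z^\varepsilon$. The rest of $\PP^1$ consists of one disc or annulus for each elevator, each fork, and each non-diagonal end of a floor. By the maximum principle, $u_t$ is close to $u_e$ on the piece of an elevator, and close to $0$ or $\infty$ on the other pieces. A non-real elevator carries a non-real mark, so it has $|u_e|\ne1$. Only the circles $|z|=1$ of the floors and the pieces of the real elevators remain to be examined.

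Take a real point of a real floor, other than the puncture of a bounded elevator. In a fixed neighbourhood of this point, $u_t$ is holomorphic and tends to $z^\varepsilon$, so it is injective. Hence no two conjugate points there have the same image. This disposes of the real floors and the unbounded elevators.

\emph{Step 2: non-real floors.} On such a floor, $|u_t|=1$ defines a smooth circle close to $|z|=1$. A point of this circle has a real image exactly when $xy>0$. At such a point $\arg(xy)$ has non-zero derivative along the circle, since a branch of a solitary node is transverse to the real part of $\Sigma$. So the number of these points has the parity of the winding number of $xy=uy^2$, which is the parity of $\varepsilon$. The conjugate points lie on the conjugate floor. This gives (i).

\emph{Step 3: bounded real elevators.} Choose the identifications (L1) for the two floors to commute with conjugation. By (L3), applied to the one or two edges of the elevator, there are real coordinates $z,z'$ on $\PP^1$ with
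$$zz'=Q(t)\to0,$$
which tend to coordinates on the two floors agreeing with $\theta$ to first order at the punctures. Moreover, $Q>0$ exactly when the elevator is positive. On the annulus $|z|,|z'|<r$, with $r$ small and fixed, Laurent expansion gives
$$\theta\circ f_t=\theta_0+A(z)+B(z'),\qquad x\circ f_t=\mathrm{const}\cdot z^{\pm w}\exp\big(A_1(z)+B_1(z')\big).$$
The four power series vanish at $0$ and, by Cauchy's formula and (L2), have limits as $t\to0$. The number $\theta_0$ and the series $A,B$ are real, and $A'(0),B'(0)\to1$. Since $\im z'=-Q\,\im z/|z|^2$, we get
$$\im(\theta\circ f_t)=\im z\cdot\big(c_1-c_2\,Q/|z|^2\big)$$
with functions $c_1,c_2$ close to $1$. So $|u_t|=1$ at a non-real point only if $Q>0$ and $|z|^2/Q$ is close to $1$.

Let $Q>0$ and put $z=\sqrt Q\,\zeta$. Near the unit circle,
$$(\theta\circ f_t-\theta_0)/\sqrt Q\to\zeta+\zeta^{-1},\qquad x\circ f_t/\mathrm{const}\to\zeta^{\pm w}.$$
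Near $\zeta=\pm1$ the second function is injective, so there are no solitary nodes there. Elsewhere, $f_t(\zeta)=f_t(\overline\zeta)$ amounts to the two real equations $\im\theta=0$ and $\arg x(\zeta)=\arg x(\overline\zeta)$, because the first one gives $|x(\zeta)|=|y(\zeta)|=|x(\overline\zeta)|$. In the limit they become
$$\im(\zeta+\zeta^{-1})=0,\qquad\arg\zeta^{2w}=0 .$$
The non-real solutions are the $2w-2$ non-real roots of $\zeta^{2w}=1$. They are non-degenerate, so they persist for small $t$ and give $w-1$ nodes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Lemmas \ref{lift} and \ref{shape}, $W_{r''}(\Sigma,\cL_\Delta)$ is the sum, over all diagrams $\Gamma$, of the signs of the curves arising from the real limit curves of type $\Gamma$.

Suppose that all real elevators of $\Gamma$ have odd weight. Then each equation $q_e^w=\kappa_e$ of Lemma \ref{count} has one real root, so there are $\mu(\Gamma)$ curves. By Lemma \ref{sign}, each has the sign $(-1)^{a(\Gamma)}$.

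Suppose that some real elevator has even weight $w$. It is bounded, since ends have weight $1$. Fix one of its edges $e$. The substitution $q_e\mapsto-q_e$ pairs off the real limit curves of type $\Gamma$. It changes the positivity of this elevator and of no other. Since $w-1$ is odd, paired curves have opposite signs by Lemma \ref{sign}, and $\Gamma$ contributes $0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} H. Arg\"uz and P. Bousseau, Real log curves in toric varieties, tropical curves, and log Welschinger invariants, arXiv:2004.05124.

\bibitem{Bl} T. Blomme, Computation of refined toric invariants II, arXiv:2007.02275; Refined count of real oriented rational curves, arXiv:2107.07286.

\bibitem{Br} E. Brugall\'e, Floor diagrams relative to a conic, and GW-W invariants of Del Pezzo surfaces, arXiv:1404.5429.

\bibitem{BM} E. Brugall\'e and G. Mikhalkin, Floor decompositions of tropical curves: the planar case, arXiv:0812.3354.

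\bibitem{CZ} X. Chen and A. Zinger, WDVV-type relations for Welschinger's invariants: applications, arXiv:1809.08938.

\bibitem{IKS1} I. Itenberg, V. Kharlamov and E. Shustin, New cases of logarithmic equivalence of Welschinger and Gromov--Witten invariants, Proc. Steklov Inst. Math. {\bf 258} (2007); arXiv:math/0612782.

\bibitem{IKS2} I. Itenberg, V. Kharlamov and E. Shustin, Welschinger invariants of real Del Pezzo surfaces of degree $\ge3$, arXiv:1108.3369.

\bibitem{Kn} F. Knudsen, The projectivity of the moduli space of stable curves, II, Math. Scand. {\bf 52} (1983), 161--199.

\bibitem{Mi} G. Mikhalkin, Enumerative tropical algebraic geometry in $\R^2$, J. Amer. Math. Soc. {\bf 18} (2005), 313--377.

\bibitem{NS} T. Nishinou and B. Siebert, Toric degenerations of toric varieties and tropical curves, Duke Math. J. {\bf 135} (2006), 1--51.

\bibitem{ShP} E. Shustin, A tropical approach to enumerative geometry, St. Petersburg Math. J. {\bf 17} (2006), 343--375.

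\bibitem{ShW} E. Shustin, A tropical calculation of the Welschinger invariants of real toric Del Pezzo surfaces, J. Algebraic Geom. {\bf 15} (2006), 285--322.

\bibitem{Sh} E. Shustin, Welschinger invariants of toric Del Pezzo surfaces with non-standard real structures, Proc. Steklov Inst. Math. {\bf 258} (2007); arXiv:math/0605697. Our comments on the text refer to the arXiv version.

\bibitem{Sp} D. Speyer, Uniformizing tropical curves I: genus zero and one, arXiv:0711.2677.

\bibitem{Ty} I. Tyomkin, Enumeration of rational curves with cross-ratio constraints, arXiv:1509.07453.

\bibitem{We} J.-Y. Welschinger, Invariants of real symplectic 4-manifolds and lower bounds in real enumerative geometry, Invent. Math. {\bf 162} (2005), 195--234.

\bibitem{We2} J.-Y. Welschinger, Optimalit\'e, congruences et calculs d'invariants des vari\'et\'es symplectiques r\'eelles de dimension quatre, arXiv:0707.4317.

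\end{thebibliography}

\end{document}
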